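\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\na}{\nabla}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Up}{\Upsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{\rm\bf Remark}
\newtheorem{example}[theorem]{\rm\bf Example}

\title{Conformally invariant quantization -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a conformal manifold of any signature and $\cE[w]$ the space of
densities of weight $w$. \v{S}ilhan constructed a conformally invariant
quantization with values in operators $\cE[w]\to\cE[w+\de]$, for all $w$
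and all $\de$ outside an explicit critical set. We give a short elementary
proof of his theorem, including the tractor formula and its strong
invariance. The main point is that composing an operator on both sides with
the tractor $D$ acts on suitably rescaled principal symbols as the
Laplacian of the cotangent space.
\end{abstract}

\maketitle

\section{Introduction}

A quantization assigns to each symbol $\si$ on a manifold $M$ a
differential operator $Q^\si$ with principal symbol $\si$, linearly in
$\si$. Suppose that $M$ has a conformal structure $[g]$ and that the
operators map $\cE[w]$ to $\cE[w+\de]$. The quantization is
\emph{conformally invariant} if $Q^\si(f)$ is a universal expression in
$\si$, $f$, a metric $g\in[g]$, its Levi--Civita connection and its
curvature, and the value does not depend on the choice of $g$. One asks for
which shifts $\de$ such a quantization exists for every $w$.

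Duval, Lecomte and Ovsienko \cite{DLO} proved existence for generic $\de$
on conformally flat manifolds. On curved manifolds, formulae for trace-free
symbols were found by Eastwood \cite{Ea} and Radoux \cite{Ra}, and
arbitrary symbols of generic weight are treated in \cite{MR,CS}.
\v{S}ilhan \cite[Theorem 3.3]{Si} obtained an explicit formula for every
irreducible symbol on every conformal manifold, with an explicit set of
critical weights. Michel \cite{Mi} later showed that this set cannot be
reduced, even in the flat case.

The purpose of this note is a simpler proof of \v{S}ilhan's theorem, which
is Theorem \ref{quant} below. His formula starts from a quantization of
trace-free symbols and repeatedly applies the operation
$\Phi\mapsto D^B\Phi D_B$, where $D_B$ is the tractor $D$ operator.
Invariance under this operation is automatic, and the difficulty is to find
the leading term. We show in Proposition \ref{ind} that if $\Phi$ has shift
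$\de$ and principal symbol $p(\xi)$, then the operation acts on the
rescaled symbol $|\xi|^{2\de}p(\xi)$ as $-\frac12\De_\xi$. The critical
weights can then be read off from the Laplacian of a power of $|\xi|^2$
times a harmonic polynomial.

The idea behind Proposition \ref{ind} is taken from the source operator
method of Beckmann and Clerc \cite{BC,Cl} on flat space. For trace-free
symbols we use the formula of Eastwood and Radoux and check it directly.
Section \ref{comp} gives details on these sources. The proof assumes only
the basic facts of conformal geometry listed in Section \ref{back}.

\section{Conformal structures and tractor calculus}

\subsection{Notation and background}\label{back}
The facts in this subsection are standard, see \cite{BEG,GP}. Let $(M,[g])$
have dimension $n\ge3$ and any signature. We use abstract indices, which
are raised and lowered with the conformal metric $\bg_{ab}\in\cE_{ab}[2]$,
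and $(\dots)_0$ denotes the symmetric trace-free part. A metric $g\in[g]$
determines the Levi--Civita connection $\na$, the Laplacian
$\De=\na^a\na_a$, the Schouten tensor $P_{ab}$ and its trace $J$. The
letter $\cT$ stands for any tractor bundle. Its connection does not depend
on $g$, and $\na$ is always coupled to it.

A dot will denote the derivative at $\tau=0$ along the metrics
$e^{2\tau\Up}g$, where $\Up$ is a function. Any two metrics in $[g]$ are
joined by such a path. So an expression is conformally invariant if its dot
vanishes for all $g$ and $\Up$. With $\Up_a=\na_a\Up$ we have
$\dot P_{ab}=-\na_a\Up_b$ and, on $\cE_{b_1\dots b_r}\otimes\cT[w]$,
\begin{equation}\label{var}
\dot\na_a u_{b_1\dots b_r}=(w-r)\Up_a u_{b_1\dots b_r}
-\sum_{i=1}^r\Up_{b_i}u_{b_1\dots a\dots b_r}
+\sum_{i=1}^r\bg_{ab_i}\Up^c u_{b_1\dots c\dots b_r},
\end{equation}
where $a$, respectively $c$, replaces $b_i$.

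The standard tractor bundle $\cE_B$ has an invariant parallel metric. A
choice of $g$ splits it by means of sections $X_B$, $Z_{Ba}$, $Y_B$. Their
only nonzero inner products are $X^BY_B=1$ and $Z^B{}_aZ_{Bb}=\bg_{ab}$,
and
\begin{equation}\label{XYZ}
\na_aX_B=Z_{Ba},\quad
\na_aZ_{Bb}=-\bg_{ab}Y_B-P_{ab}X_B,\quad
\na_aY_B=P_a{}^bZ_{Bb}.
\end{equation}
For every $\cT$ and $w$, the tractor $D$ operator
\begin{equation}\label{D}
D_Bf=(n+2w-2)\bigl(wY_Bf+Z_{Ba}\na^af\bigr)-X_B(\De+wJ)f
\end{equation}
is a conformally invariant operator $\cT[w]\to\cE_B\otimes\cT[w-1]$.

By a \emph{scalar formula} of order $m$ and shift $\de$ we mean an
expression
\[
\Phi=\sum_{j=0}^m\phi_j^{a_1\dots a_j}\na_{a_1}\cdots\na_{a_j},
\qquad \phi_j\in\cE^{a_1\dots a_j}[\de].
\]
The coefficients may depend on $g$ and need not be symmetric, but they
carry no tractor indices. The \emph{symbol} of $\Phi$ is the polynomial
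$p(\xi)=\phi_m^{a_1\dots a_m}\xi_{a_1}\cdots\xi_{a_m}$ on $T^*M$, which may
be zero. Through the coupled connection, $\Phi$ defines operators
$\cT[w]\to\cT[w+\de]$. It is \emph{strongly invariant} at the weight $w$ if
these are conformally invariant for all $\cT$.

On a cotangent space, with densities trivialized by $g$, we put
\[
q=\xi^a\xi_a,\qquad \partial^a=\partial/\partial\xi_a,\qquad
\De_\xi=\partial^a\partial_a .
\]
Real powers $q^s$ are taken on the dense open set $q\ne0$, with
$q^s=e^{i\pi s}|q|^s$ where $q<0$. Let $h$ be a homogeneous polynomial of
degree $k$ with $\De_\xi h=0$. Then $\partial^aq^s=2sq^{s-1}\xi^a$ and
Euler's identity give
\begin{equation}\label{harm}
\De_\xi(q^sh)=2s(n+2s+2k-2)\,q^{s-1}h .
\end{equation}

\subsection{Standard tractors on flat space}
Consider $\bbR^n$ with a constant metric of any signature. By \eqref{XYZ},
the sections $Y$, $Z_a+x_aY$ and $X-x^aZ_a-\frac12x^ax_aY$ form a parallel
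frame. We take tractor components in this frame, so that $\na_a$ becomes
$\partial/\partial x^a$. Again by \eqref{XYZ}, $X_B(x)$ is a quadratic
polynomial with Taylor expansion
\begin{equation}\label{taylor}
X_B(x+y)=X_B(x)+Z_{Ba}(x)\,y^a-\tfrac12Y_B\,y^ay_a .
\end{equation}
Substituting $\partial^a$ for $x^a$ in $X_B(x)$ gives a constant
coefficient operator $\sX_B:=X_B(\partial)$ in the variable $\xi$. We write
$e_\xi=\exp(\xi_ax^a)$.

\begin{lemma}\label{flat}
(i) For functions $u,v$ of $\xi$ we have
$\sX_B(u\,\sX^Bv)=-\frac12(\De_\xi u)\,v$.

(ii) If $D_B$ is taken at the weight $w$ and $t=1-w-\frac n2$, then
\[
D_B\,e_\xi=-q^{1-t}\,\sX_B(q^te_\xi).
\]
\end{lemma}

\begin{proof}
(i) By \eqref{taylor} at $x=0$, the left hand side is
\[
\partial_a(u\,\partial^av)-\tfrac12u\,\De_\xi v-\tfrac12\De_\xi(uv)
=-\tfrac12(\De_\xi u)\,v .
\]
(ii) Since $\partial^a(ue_\xi)=e_\xi\,(x^a+\partial^a)u$, formulae
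\eqref{taylor} and \eqref{harm} give
\[
\sX_B(q^te_\xi)=e_\xi\,X_B(x+\partial)\,q^t
=q^{t-1}\bigl(qX_B+2tZ_{Ba}\xi^a-t(n+2t-2)Y_B\bigr)e_\xi .
\]
Here $2t=-(n+2w-2)$ and $n+2t-2=-2w$, so by \eqref{D} this equals
$-q^{t-1}D_Be_\xi$.
\end{proof}

\section{Construction of the quantization}

A symmetric tensor of weight $\de$ is uniquely a sum of symmetrized
products of trace-free tensors with powers of $\bg^{ab}$. As a polynomial
on $T^*M$, each summand has the form $\si(\xi)q^\ell$, where
\[
\si\in\cE^{(a_1\dots a_k)_0}[\de'],\qquad \de'=\de+2\ell,
\]
and $\si(\xi)=\si^{a_1\dots a_k}\xi_{a_1}\cdots\xi_{a_k}$ satisfies
$\De_\xi\si=0$. It is therefore enough to construct invariant operators
$\cE[w]\to\cE[w+\de'-2\ell]$ with leading term
$\si^{a_1\dots a_k}\na_{a_1}\cdots\na_{a_k}\De^\ell$. All the operators
below are universal expressions in $\bg$, $\na$ and $P$, bilinear in $\si$
and $f$.

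\subsection{The quantization $Q_{k,0}$}
We use one notation for two pairs of operations. Let $T$ be a covariant
tensor.
\begin{itemize}
\item[(a)] On $V_j=\cE_{(a_1\dots a_j)_0}\otimes\cT[w]$, let $T\cdot u$ and
$\na\cdot u$ be the symmetric trace-free parts of $T\otimes u$ and $\na u$.
Put $\lambda=w$.
\item[(b)] On $V_j=\cE^{(a_1\dots a_{k-j})_0}[\de']$, let $T\cdot u$ be the
contraction of all indices of $T$ into $u$, and let $\na\cdot u$ be the
divergence. Put $\lambda=c$, where $c:=\de'+n+2k-2$.
\end{itemize}
In both cases, a section $u_0\in V_0$ determines $u_j\in V_j$ for $j\le k$
by
\begin{equation}\label{rec}
u_{j+1}=\na\cdot u_j+\alpha_j(\lambda)\,P\cdot u_{j-1},
\qquad \alpha_j(\lambda)=j(\lambda-j+1).
\end{equation}
Terms with a negative index are zero. We write $f_j$ for the sequence (a)
starting at $f\in\cT[w]$, and $\si_j$ for the sequence (b) starting at
$\si$. Complete contraction is denoted by $\langle\ ,\ \rangle$.

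\begin{theorem}\label{quant0}
Let $k\ge0$ and suppose that $\de'$ does not belong to
\[
\Si_{k,0}=\{-(n+k+i-2)\mid 1\le i\le k\}.
\]
Then for every $w\in\bbR$,
\[
Q^\si_{k,0}(f)=\sum_{j=0}^k\gamma_j\langle\si_j,f_{k-j}\rangle,
\qquad
\gamma_j=(-1)^j\binom kj\prod_{i=1}^j\frac{w-k+i}{c-i+1},
\]
is a scalar formula of order $k$, shift $\de'$ and symbol $\si(\xi)$, and
it is strongly invariant at the weight $w$.
\end{theorem}

\begin{proof}
The hypothesis says that $c\notin\{0,\dots,k-1\}$, so the $\gamma_j$ are
defined. As $\gamma_0=1$ and $\si$ is trace-free, the symbol is $\si(\xi)$.
It remains to prove invariance.

In both cases (a) and (b), the operations $P\cdot{}$ and $\Up\cdot{}$
commute, where $\Up$ now means $\Up_a$, and the Leibniz rule reads
$\na\cdot(\Up\cdot u)=(\na\Up)\cdot u+\Up\cdot(\na\cdot u)$. Moreover
\[
\dot\na\cdot u=(\lambda-2j)\,\Up\cdot u\qquad\text{for } u\in V_j,\ j<k.
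\]
In case (a) this is the symmetric trace-free part of \eqref{var}. In case
(b), put $r=k-j$ and lower the indices, so that the weight becomes
$\de'+2r$. Contracting \eqref{var} with $\bg^{ab_1}$ then gives the factor
$(\de'+r)-1+(n+r-1)=c-2j$.

We claim that if $u_0$ does not depend on $g$, then
\begin{equation}\label{dot}
\dot u_j=\alpha_j\,\Up\cdot u_{j-1},\qquad\text{where }
\alpha_j=\alpha_j(\lambda).
\end{equation}
This holds for $j=0$. If it holds up to $j$, then varying \eqref{rec} gives
\begin{align*}
\dot u_{j+1}
&=(\lambda-2j)\Up\cdot u_j+\alpha_j\bigl(\na\cdot(\Up\cdot u_{j-1})
 -(\na\Up)\cdot u_{j-1}+\alpha_{j-1}P\cdot\Up\cdot u_{j-2}\bigr)\\
&=(\lambda-2j)\Up\cdot u_j
 +\alpha_j\Up\cdot\bigl(\na\cdot u_{j-1}+\alpha_{j-1}P\cdot u_{j-2}\bigr)\\
&=(\lambda-2j+\alpha_j)\,\Up\cdot u_j=\alpha_{j+1}\Up\cdot u_j ,
\end{align*}
which proves the claim. Now \eqref{dot} and
$\langle\si_{j-1},\Up\cdot f_{k-j}\rangle
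=\langle\Up\cdot\si_{j-1},f_{k-j}\rangle$ yield
\[
\dot Q^\si_{k,0}(f)=\sum_{j=1}^k
\bigl(\gamma_j\,\alpha_j(c)+\gamma_{j-1}\,\alpha_{k-j+1}(w)\bigr)
\langle\Up\cdot\si_{j-1},f_{k-j}\rangle .
\]
Each coefficient vanishes by the definition of $\gamma_j$. The bundle $\cT$
was arbitrary, so the invariance is strong.
\end{proof}

\subsection{The general case $Q_{k,\ell}$}
The next proposition requires neither invariance of $\Phi$ nor any special
form of its symbol.

\begin{proposition}\label{ind}
Let $\Phi$ be a scalar formula of order $m$, shift $\de$ and symbol $p$,
and let $w\in\bbR$. Then $D^B\Phi D_B$ is given on all $\cT[w]$ by one
scalar formula of order $m+2$ and shift $\de-2$. Its symbol $\tilde p$
satisfies
\begin{equation}\label{key}
q^{\de-2}\,\tilde p=-\tfrac12\,\De_\xi\bigl(q^\de p\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Expand $D^B\Phi D_Bf$ by the Leibniz rule and \eqref{XYZ}, without
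reordering any derivatives, and then contract the index $B$. This removes
$X$, $Z$ and $Y$ and leaves a scalar formula that does not depend on $\cT$.
Assign degrees as follows:
\[
\begin{array}{c|c|c|c|c|c}
 & X & Z,\ \bg,\ f & Y,\ \na & P,\ J & \phi_j\\ \hline
\text{degree} & -1 & 0 & 1 & 2 & m-j
\end{array}
\]
The rules \eqref{XYZ} and the inner products of $X,Z,Y$ preserve the
degree. Since $D$ has degree $1$ and $\Phi$ has degree $m$, every term of
the result has degree $m+2$, and no factor of negative degree is left. So
at most $m+2$ derivatives fall on $f$. If there are exactly $m+2$, the
coefficient involves only $\bg$ and the undifferentiated tensor $\phi_m$.

Hence $\tilde p$ at a point $x_0$ does not change if we replace $M$ by the
flat space $T_{x_0}M$ and $\Phi$ by the constant coefficient operator
$p(\na)$, with $p$ frozen at $x_0$. There all terms of lower order vanish,
so that $D^Bp(\na)D_B\,e_\xi=\tilde p(\xi)e_\xi$.

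In the parallel frame, $p(\na)$ and the components of $D^B$ are operators
in $x$ alone, so they commute with all operations in $\xi$. We apply Lemma
\ref{flat}(ii) twice. For the inner $D$ the parameter is $t=1-w-\frac n2$.
The outer $D$ acts at the weight $w-1+\de$, so its parameter is $t+1-\de$.
Using Lemma \ref{flat}(i) in the last step, we obtain
\begin{align*}
D^Bp(\na)D_B\,e_\xi
&=-q^{1-t}\,\sX_B\bigl(q^tp\;D^Be_\xi\bigr)\\
&=q^{1-t}\,\sX_B\bigl(q^\de p\;\sX^B(q^{t+1-\de}e_\xi)\bigr)\\
&=-\tfrac12\,q^{2-\de}\,\De_\xi(q^\de p)\;e_\xi .\qedhere
\end{align*}
\end{proof}

\begin{theorem}[\v{S}ilhan]\label{quant}
Let $k,\ell\ge0$ and $\si\in\cE^{(a_1\dots a_k)_0}[\de']$. Suppose that
$\de'$ does not belong to
$\Si_{k,\ell}=\Si_{k,0}\cup\Si'_{k,\ell}\cup\Si''_{k,\ell}$, where
\[
\Si'_{k,\ell}=\{j-1\mid1\le j\le\ell\},\qquad
\Si''_{k,\ell}=\{-\tfrac12(n+2k-2j)\mid1\le j\le\ell\}.
\]
Then for every $w\in\bbR$ the operator
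\[
Q^\si_{k,\ell}=D^{B_1}\cdots D^{B_\ell}\,Q^\si_{k,0}\,
D_{B_\ell}\cdots D_{B_1}:\ \cE[w]\to\cE[w+\de'-2\ell]
\]
is strongly invariant and has the leading term
$C\,\si^{a_1\dots a_k}\na_{a_1}\cdots\na_{a_k}\De^\ell$, where
\begin{equation}\label{C}
C=(-1)^\ell\prod_{j=1}^\ell(\de'-j+1)(n+2\de'+2k-2j)\ne0 .
\end{equation}
Thus $C^{-1}Q_{k,\ell}$ is a conformally invariant quantization of the
symbols $\si(\xi)q^\ell$.
\end{theorem}

\begin{proof}
Each factor, with $Q^\si_{k,0}$ taken at the weight $w-\ell$, is invariant
on all tractor bundles. Hence so is the composition. By Theorem
\ref{quant0} and $\ell$ applications of Proposition \ref{ind}, it is a
scalar formula of order $k+2\ell$ whose symbol $p$ satisfies
\begin{equation}\label{rod}
q^{\de'-2\ell}\,p=\bigl(-\tfrac12\De_\xi\bigr)^\ell\bigl(q^{\de'}\si\bigr).
\end{equation}
By \eqref{harm} with $s=\de',\de'-1,\dots,\de'-\ell+1$, the right hand side
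is $Cq^{\de'-\ell}\si$. So $p=C\si q^\ell$. The product $C$ vanishes
exactly for $\de'\in\Si'_{k,\ell}\cup\Si''_{k,\ell}$.
\end{proof}

\begin{remark*}
The same proof applies if $Q^\si_{k,0}$ is replaced by any other strongly
invariant scalar formula of order $k$ with symbol $\si$. Our $k$ and $\si$
are called $k'$ and $\si'$ in \cite{Si}. The display in
\cite[Theorem 3.3]{Si} has $k'$ factors $D$ on each side, which the weights
show to be a misprint for $\ell$. The leading term there is to be read up
to the constant \eqref{C}, in agreement with \cite[Proposition 3.2]{Si}.
\end{remark*}

\section{Critical weights}

The proof shows where each part of $\Si_{k,\ell}$ comes from. By
\eqref{dot}, the weights in $\Si_{k,0}$ are those for which one of the
divergence type operators $\si\mapsto\si_j$, $1\le j\le k$, is itself
conformally invariant. By \eqref{rod}, the weights in
$\Si'_{k,\ell}\cup\Si''_{k,\ell}$ are those for which $\De_\xi^\ell$
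annihilates $q^{\de'}\si$.

Summing over the irreducible components gives a quantization of all symbols
of weight $\de$, provided $\de+2\ell\notin\Si_{k,\ell}$ for all $k$ and
$\ell$. This includes $\de=0$, because every element of $\Si_{k,\ell}$ is
smaller than $\ell$. At a critical weight, a quantization on flat space
exists only for finitely many $w$. That is a theorem of Michel \cite{Mi},
which confirms a conjecture of \cite{Si}; we neither use nor reprove it.

\section{Comparison with related results}\label{comp}

The only earlier proof of the whole of Theorem \ref{quant} that we know is
the original one. The curved constructions in \cite{MR,CS} exclude weights
by conditions on Casimir eigenvalues, which are only sufficient for
existence, and \cite{Mi} deals with flat structures.

In \cite{Si}, the operator $Q_{k,0}$ is built from polynomials in curved
Casimir operators, acting on subquotients of symmetric powers of the
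adjoint tractor bundle. Here this is replaced by the induction \eqref{dot}.
The leading term of $D^BQ_{k,\ell}D_B$ is found in \cite{Si} by commuting
$\na^k\De^\ell$ past $X$, $Y$ and $Z$ and adding nine contributions, after
which the dependence on $w$ cancels and the sum factorizes. Here this is
replaced by \eqref{key}, in which $w$ does not occur and the factors come
from \eqref{harm}. One degree count disposes of all curvature terms and all
lower order terms of $\Phi$.

We claim no novelty for Theorem \ref{quant0}. Its formula is that of Radoux
\cite{Ra}, who derived it from the Cartan connection. It extends a formula
of Eastwood \cite{Ea}, who also works directly with inductively defined
trace-free tensors. The recursion \eqref{rec} has a one-variable
counterpart in Zagier's treatment of Rankin--Cohen brackets \cite{Za}, and
testing invariance by a first variation is a standard device, see
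\cite{Br}. We included the verification because it never commutes
derivatives, and so gives the strong invariance that Theorem \ref{quant}
needs.

Lemma \ref{flat}(ii) says that on flat space $D_B$ is multiplication by
$-X_B$, composed on both sides with powers of the Laplacian, that is, with
Knapp--Stein operators. Relations of this kind between weight-shifting
operators and the shadow transform are used in conformal field theory
\cite{KKS}. Composing multiplication by $|x-y|^2=-2X^B(x)X_B(y)$ with
Knapp--Stein operators is the source operator method \cite{BC,BCK}. With
it, Clerc \cite{Cl} obtained Rodrigues formulae for flat bidifferential
operators on pairs of densities, and \eqref{rod} is an analogue of these.
What we add is Proposition \ref{ind}: the same mechanism computes the
symbol of $D^B\Phi D_B$ for any scalar formula $\Phi$, on any conformal
manifold and without integral operators.

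\section{Examples}

We write out the two irreducible cases of order three.

\begin{example}
Let $k=3$ and $\ell=0$, so that $c=\de'+n+4$. The recursion \eqref{rec}
gives
\begin{align*}
f_1&=\na f,& f_2&=\na\cdot f_1+wP\cdot f,&
f_3&=\na\cdot f_2+2(w-1)P\cdot f_1,\\
\si_1&=\na\cdot\si,& \si_2&=\na\cdot\si_1+cP\cdot\si,&
\si_3&=\na\cdot\si_2+2(c-1)P\cdot\si_1,
\end{align*}
and the quantization is
\begin{align*}
Q^\si_{3,0}(f)={}&\langle\si,f_3\rangle
-\frac{3(w-2)}{c}\langle\si_1,f_2\rangle
+\frac{3(w-2)(w-1)}{c(c-1)}\langle\si_2,f_1\rangle\\
&-\frac{(w-2)(w-1)w}{c(c-1)(c-2)}\,\si_3f .
\end{align*}
The critical weights are $\de'=-n-2,\,-n-3,\,-n-4$.
\end{example}

\begin{example}
Let $k=\ell=1$. Then
\[
Q^\si_{1,1}(f)=D^B\Bigl(\si^a\na_a-\frac{w-1}{n+\de'}(\na_a\si^a)\Bigr)D_Bf
\]
has the leading term $-\de'(n+2\de')\,\si^a\na_a\De f$, and the critical
weights are $\de'=-n,\,0,\,-\frac n2$. Clearing the denominator gives the
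coefficient $-\de'(n+\de')(n+2\de')$, which was found by a separate
computation in \cite[Section 6]{Si}.
\end{example}

\end{document}
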